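# Optimal recursive subhomogeneous approximation for minimal homeomorphisms twisted by line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forough, Jeong and Strung decomposed the orbit-breaking algebras of a twisted minimal homeomorphism of $X$ as recursive subhomogeneous algebras with base spaces of dimension at most $\dim X$. We replace this bound, on approximating subalgebras, by the mean dimension $d$ times the matrix size, and show that the constant $d$ is optimal for every system and every twist. The twisted crossed product has radius of comparison exactly $d/2$ and stable rank at most $\lceil d/2\rceil+1$. The stable rank bound is attained for every finite $d$.

## 1. Introduction

Throughout, $\alpha$ is a minimal homeomorphism of an infinite compact metric space $X$, and $\mathscr V$ is a Hermitian line bundle on $X$. Put
$$\mathcal E=\Gamma(\mathscr V,\alpha),\qquad A=\mathcal O(\mathcal E),\qquad d=\operatorname{mdim}(X,\alpha)\in[0,\infty].$$
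For closed $Y\subset X$, let $A_Y=C^*(C(X),C_0(X\setminus Y)\mathcal E)$, and write $A_y=A_{\{y\}}$. The *dimension ratio* of a recursive subhomogeneous (RSH) decomposition with base spaces $X_j$ and matrix sizes $n_j$ is $\max_j\dim X_j/n_j$.

### Previous results

The main theorem of [FJS1] says that $A_Y$ is RSH when $Y$ has nonempty interior. The matrix sizes are the first return times to $Y$, and the base spaces have dimension at most $\dim X$. This dimension bound is vacuous when $d>0$, because then $\dim X=\infty$. Kettner [Ke] treats bundles of higher rank over finite-dimensional spaces.

For $d=0$, Forough, Jeong and Strung [FJS2] extended work of Elliott and Niu [EN1]. They obtained subhomogeneous approximations of arbitrarily small dimension ratio and deduced that $A$ is $\mathcal Z$-stable.

More is known when $\mathscr V$ is trivial.

- The stable rank is one, by Alboiu and Lutley [AL].
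- The radius of comparison is $d/2$. The upper bound is due to Niu [Ni] and the lower bound to OpenAI [OAI]. Elliott and Niu [EN2] extended this equality to a class of amenable group actions and to diagonal AH algebras, all without twists.

For nontrivial $\mathscr V$ and $d>0$, I know of no previous general bound on either invariant. The stable rank question is raised at the end of [FJS1].

### New results

**Theorem A.** Let $y\in X$.

1. Suppose $d<\infty$. Given a finite set $F\subset A_y$ and $\varepsilon>0$, there is a neighbourhood $U$ of $y$ with the following property. Let $Y\subset U$ be closed, contain $y$, and have nonempty interior, with first return times $r_1<\dots<r_K$. Then there is a unital C\*-subalgebra $B\subset A_Y$ such that:
   - every element of $F$ is within $\varepsilon$ of $B$, and every element of $F\cap C(X)$ is within $\varepsilon$ of $B\cap C(X)$;
   - $B$ has an RSH decomposition with matrix sizes exactly $r_1,\dots,r_K$;
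   - every base space of matrix size $r_k$ has dimension at most $(d+\varepsilon)r_k$.
2. If $d'<d\le\infty$, then $A_y$ cannot be locally approximated by unital RSH subalgebras of dimension ratio at most $d'$.

**Theorem B.** For every $X$, $\alpha$ and $\mathscr V$, we have $\operatorname{rc}(A)=\operatorname{rc}(A_y)=d/2$.

A $\mathcal Z$-stable $A$ has radius of comparison zero [Rø]. Theorem B therefore gives the converse of the main theorem of [FJS2]: **$A$ is $\mathcal Z$-stable if and only if $d=0$.**

**Theorem C.** If $d<\infty$, then $\operatorname{sr}(A)\le\lceil d/2\rceil+1$. For every $d\in[0,\infty)$, equality holds for some minimal system of mean dimension $d$ and some line bundle.

Thus every finite stable rank occurs. In particular, the theorem of [AL] fails for twisted systems of arbitrarily small positive mean dimension.

### Sources of the ideas

The approximating subalgebras are in the spirit of [EN1, FJS2]. The examples combine Villadsen's Euler class obstruction [Vi] with subshifts like those of [LW, GK].

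The lower bound in Theorem B shares several ideas with the untwisted proof, as presented in [EN2]: hypersurfaces carrying bundles of Euler number one, linear maps injective on small coordinate subspaces, and compression of Cartesian powers. To my knowledge, the use of complex cobordism for such compression also originates in OpenAI's work. We use no result from those papers.

With a twist, the required linear map need not exist globally. We construct it only where the orbit has nearly maximal dimension, and conclude by a transfer theorem for open covers (Theorem 5.1).

## 2. Preliminaries

### The algebra

The algebra $A$ is simple, and $A$ and $A_Y$ are nuclear [FJS1, §4]. Invariant probability measures induce traces on $A$, so $A$ is stably finite. Every tracial state restricts to an invariant measure on $C(X)$.

A unital nuclear algebra has *$r$-comparison* if, for positive matrices $a,b$ over it, the inequalities $d_\tau(a)+r<d_\tau(b)$ for all tracial states $\tau$ imply $a\precsim b$. Its radius of comparison is the infimum of such $r$. Its stable rank is the least $k$ for which the left invertible columns of length $k$ are dense.

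Define line bundles $L_j$, $j\in\mathbb Z$, by $L_0=X\times\mathbb C$ and $L_{j+1}=(\alpha^j)^*\mathscr V\otimes L_j$. For $x\in X$, represent $A$ on $\bigoplus_jL_{j,x}$ by
$$\pi_x(f)v=f(\alpha^jx)v,\qquad \pi_x(\xi)v=\xi(\alpha^jx)\otimes v\qquad(v\in L_{j,x}).$$
This representation is faithful. It is irreducible because the orbit is free. Write $\Omega=1\in L_{0,x}$.

An element has *bandwidth at most $R$* if it is a sum of elements of gauge degrees in $[-R,R]$. Elements of finite bandwidth are dense. For $j\ge0$, the subspace of degree $j$ is $\Gamma(L_j)$, and a section vanishing on $\alpha^{-1}Y\cup\dots\cup\alpha^{-j}Y$ belongs to $A_Y$ [FJS1, Propositions 3.1 and 3.2]. We will use two consequences.

- **(F1)** If $a$ has bandwidth at most $R$, and $h\in C(X)$ equals $1$ at $\alpha^jy$ for $|j|\le R$, then $a(1-h)\in A_y$.
- **(F2)** If $a$ is a column over $A$ with $\|\pi_x(a)\Omega\|<\gamma$, then $\|af\|<\gamma$ for all contractions $f\in C(X)$ supported sufficiently near $x$.

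For (F2), approximate $a^*a$ by an element of finite bandwidth. Compression by $f$ kills its terms of nonzero degree.

Finally, fix a rank-one projection $p\in C(X,M_s)$ with range $\mathscr V$.

### Covers

For a finite open cover $\mathcal U$, let $\mathcal D(\mathcal U)$ be the least order of an open refinement. Here order means multiplicity minus one. Put $\mathcal U^n=\bigvee_{j=0}^{n-1}\alpha^{-j}\mathcal U$. Then
$$\operatorname{mdim}(\mathcal U)=\lim_n\frac{\mathcal D(\mathcal U^n)}n=\inf_n\frac{\mathcal D(\mathcal U^n)}n,\qquad d=\sup_{\mathcal U}\operatorname{mdim}(\mathcal U).$$
The superscript $\times N$ denotes a Cartesian power, and $S_n\psi=\sum_{j=0}^{n-1}\psi\circ\alpha^j$.

Let $P$ be a product of simplices, with $r$-skeleton $P^{(r)}$. The *carrier* of $z\in P$ is the smallest face containing $z$. Let $\delta(z)$ be its dimension. A *modification* of a continuous map $f:Z\to P$ is a continuous map $f'$ such that each $f'(z)$ lies in the carrier of $f(z)$.

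Let $\mathcal U_f$ be the cover by the sets $\{z:v\text{ lies in the carrier of }f(z)\}$, where $v$ runs over the vertices of $P$. We regard a partition of unity indexed by $\mathcal U$ as a map $g$ into a simplex $\Delta$. It is *subordinate* to $\mathcal U$ if $g_U(x)>0$ implies $x\in U$. Every finite open cover of a compact metric space has the form $\mathcal U_g$. Writing
$$g_n=(g,g\circ\alpha,\dots,g\circ\alpha^{n-1}),$$
we have $\mathcal U_{g_n}=(\mathcal U_g)^n$.

The next three lemmas are standard. All spaces in them are compact metric.

**Lemma 2.1.** $\mathcal D(\mathcal U_f)\le r$ if and only if $f$ has a modification with values in $P^{(r)}$.

*Proof.* Given such a modification, pull back the open vertex stars of the barycentric subdivision of $P^{(r)}$.

Conversely, take a refinement of order at most $r$, and assign to each member a vertex whose set in $\mathcal U_f$ contains it. Averaging these vertices with a partition of unity gives a modification whose image lies in finitely many affine subspaces of dimension at most $r$. In each face of dimension greater than $r$, working downwards, project radially to the boundary from an interior point outside the image. Each projection is a modification and preserves the stated property of the image. ∎

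**Lemma 2.2.** Suppose a rank-one projection $q\in C(Z,M_s)$ oscillates by less than $\gamma\le1/4$ on each member of a finite open cover with nerve $\mathsf N$. There is a rank-one projection $Q\in C(\mathsf N,M_s)$ such that $\|Q\circ g-q\|<2\gamma$ for every subordinate $g:Z\to\mathsf N$. In particular, $\operatorname{ran}q\cong g^*\operatorname{ran}Q$.

*Proof.* Choose a point $z_U$ in each nonempty member $U$. Let $Q(t)$ be the spectral projection of $\sum t_Uq(z_U)$ for $(1/2,\infty)$. This sum is within $\gamma$ of $q(z)$ whenever $z$ lies in every $U$ with $t_U>0$, which gives all the assertions. ∎

**Lemma 2.3.** Let $E,E'$ be complex bundles over $C$, of ranks $a,b$, with $\dim C<2(b-a+1)$. The injective bundle maps are open and dense in $\Gamma(\operatorname{Hom}(E,E'))$.

*Proof.* Restriction to a closed subset is an open map on sections, so we may assume the bundles are trivial. Noninjective matrices form an algebraic set of real codimension $2(b-a+1)$. Approximately factor a given map through a polyhedron of dimension at most $\dim C$, and use general position. ∎

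The next lemma uses a version of the dynamical Voronoi construction of [GLT].

**Lemma 2.4.** For every finite open cover $\mathcal U$ of $X$ and every $\eta>0$, there are a subordinate $g:X\to\Delta$ and an integer $n_0$ such that
$$S_n(\delta\circ g)\le(\operatorname{mdim}(\mathcal U)+\eta)n\qquad(n\ge n_0).$$

*Proof.* Put $D=\operatorname{mdim}(\mathcal U)$ and $m=\dim\Delta$, and write $\mathcal U=\mathcal U_{g^0}$. For some $M$, Lemma 2.1 gives a modification $(f_0,\dots,f_{M-1})$ of $g^0_M$ with $\sum_i\delta\circ f_i\le(D+\eta/2)M$.

Set $h_i=f_i\circ\alpha^{-i}$ for $0\le i<M$, and extend $M$-periodically in $i$. Each $h_i$ is subordinate to $\mathcal U$. Splitting an interval into full periods and two remainders gives
$$\sum_{j=0}^{t-1}\delta(h_{i+j}(\alpha^jx))\le(D+\eta/2)t+2mM. \tag{1}$$

Choose $N$ with $(2mM+2m)/N<\eta/2$. Take a nonzero $\varphi\in C(X,[0,1])$ such that visits of an orbit to $\{\varphi>0\}$ are at least $N$ apart. Call $j$ a *leader* for $x$ if it maximizes $\varphi(\alpha^jx)e^{-j^2}$. By minimality, this maximum has a positive lower bound independent of $x$. Hence all leaders lie in a fixed interval $[-L,L]$. The set $T$ of points with more than one leader is closed. Off $T$, the leader $j(x)$ is locally constant.

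An integer $j$ is a leader for $\alpha^tx$ exactly when $i=j+t$ maximizes
$$\log\varphi(\alpha^ix)-i^2+2it.$$
Every maximizer at one time is at most every maximizer at a later time, and distinct maximizers are at least $N$ apart. So in $n$ consecutive times there are at most $(n+2L)/N+1$ maximizers, and at most that many visits to $T$.

Choose $n_1$ for which this bound is at most $2n_1/N$. By compactness, some open neighbourhood $T'$ of $T$ is visited at most $2n_1/N$ times by each orbit segment of length $n_1$. Take $\psi\in C(X,[0,1])$ equal to $0$ near $T$ and to $1$ off $T'$. Define
$$g(x)=\psi(x)h_{-j(x)}(x)+(1-\psi(x))g^0(x).$$
Apply (1) on each time interval where the least maximizer is constant, and add $m$ for each visit to $T'$. This gives
$$S_n(\delta\circ g)\le\left(D+\frac\eta2+\frac{2mM+2m}N\right)n+O(1),$$
as required. ∎

## 3. The RSH approximation

### Proof of Theorem A(1)

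Let $e_1,\dots,e_s$ be the standard basis of $\mathbb C^s$, and put $\xi_a=pe_a\in\mathcal E$. The algebra $A_y$ is generated by $C(X)$ and the elements $f\xi_a$ with $f$ vanishing near $y$. It therefore suffices to approximate, to a prescribed tolerance, a finite set $G\subset C(X)$ and the elements $f\xi_a$ for those $f\in G$ that vanish on a fixed neighbourhood $U_0$ of $y$.

**The subalgebra.** Choose a cover, with nerve $\mathsf N\subset\Delta$, on whose members $p$ and the functions in $G$ oscillate by less than a small $\gamma$. Lemma 2.4 gives a subordinate $g:X\to\mathsf N$ with
$$S_n(\delta\circ g)\le(d+\varepsilon/2)n\qquad(n\ge n_0).$$
Take $Q$ from Lemma 2.2, and let $u$ be the partial isometry in the polar decomposition of $p(Q\circ g)$. Then $u^*u=Q\circ g$, $uu^*=p$, and $\|u-p\|=O(\gamma)$.

Choose an integer $M\ge\max(n_0,4/\varepsilon)$ and an open neighbourhood $U\subset U_0$ of $y$ with $U\cap\alpha^jU=\emptyset$ for $0<j<M$. Given $Y$ as in the theorem, choose $\chi\in C(X,[0,1])$ with zero set exactly $Y$ and equal to $1$ off $U$. Set
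$$T_a=\chi\cdot(ue_a),\qquad B=C^*(g^*C(\mathsf N),T_1,\dots,T_s)\subset A_Y.$$
Each $f\in G$ is within $\gamma$ of $g^*C(\mathsf N)$. If $f$ vanishes on $U_0$, then $f\xi_a=f\chi\xi_a$ is within $O(\gamma)$ of $B$. This proves the approximation assertions.

**Its representations.** Let $Y_k\subset Y$ be the set of points with first return time $r_k$. For $x\in\overline{Y_k}$, the subspace $\bigoplus_{0\le j<r_k}L_{j,x}$ reduces $\pi_x(A_Y)$. Denote the resulting representation by $\pi_{x,k}$.

Cutting an orbit at its visits to $Y$ decomposes $\pi_x|_{A_Y}$ into representations of this form. Hence the $\pi_{x,k}$ are jointly faithful. Likewise, if $x\in\overline{Y_k}\setminus Y_k$, then $\pi_{x,k}$ is equivalent to a direct sum of representations $\pi_{x',j}$ with $j<k$.

Let $Z_k\subset(\mathsf N\times[0,1])^{\times r_k}$ be the compact image of $\overline{Y_k}$ under
$$x\longmapsto\big(g(\alpha^jx),\chi(\alpha^{j+1}x)\big)_{0\le j<r_k}.$$
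At most $r_k/M+1\le\varepsilon r_k/2$ of the interval coordinates lie in $(0,1)$. Thus $Z_k$ lies in a skeleton of $(\Delta\times[0,1])^{\times r_k}$ of dimension at most $(d+\varepsilon)r_k$, so
$$\dim Z_k\le(d+\varepsilon)r_k. \tag{2}$$

For $w=(z_j,t_j)_j\in Z_k$, put
$$H_{w,0}=\mathbb C,\qquad H_{w,j+1}=\operatorname{ran}Q(z_j)\otimes H_{w,j},\qquad H_w=\bigoplus_{j<r_k}H_{w,j}.$$
These spaces form a bundle $H$ over $Z_k$. If $w$ is the image of $x$, tensor products of the $u(\alpha^jx)$ identify $\pi_{x,k}|_B$ with the representation
$$\rho_w(f\circ g)v=f(z_j)v,\qquad \rho_w(T_a)v=t_jQ(z_j)e_a\otimes v\qquad(v\in H_{w,j}).$$
Note that $t_{r_k-1}=0$. These formulas depend only on $w$, and do so continuously. We obtain an embedding
$$B\hookrightarrow\bigoplus_{k=1}^K\Gamma(Z_k,\operatorname{End}H).$$

Let $Z_k^0$ be the closed set where $t_j=0$ for some $j<r_k-1$. It is the image of $\overline{Y_k}\setminus Y_k$. In particular, $Z_1^0=\emptyset$.

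Suppose $w\notin Z_k^0$. The operator $\rho_w(\sum_aT_aT_a^*)$ is zero on $H_{w,0}$ and equals $t_{j-1}^2>0$ on $H_{w,j}$ for $j\ge1$. So $\rho_w(B)$ contains the projection onto the cyclic line $H_{w,0}$, and $\rho_w$ is irreducible. The representation determines $H_{w,0}$, hence each $H_{w,j}$ by applying the $T_a$, and hence all the $z_j$ and $t_j$. These irreducible representations are therefore pairwise inequivalent.

**The decomposition.** Let $B_k$ be the image of $B$ in the first $k$ summands, with $B_0=0$. The map $B\to\Gamma(Z_k^0,\operatorname{End}H)$ factors through $B_{k-1}$, so
$$B_k\subset B_{k-1}\oplus_{\Gamma(Z_k^0,\operatorname{End}H)}\Gamma(Z_k,\operatorname{End}H). \tag{3}$$
Inductively, the irreducible representations of the right side are the evaluations at points of $Z_j\setminus Z_j^0$, $j\le k$. Their restrictions to $B_k$ are irreducible and pairwise inequivalent. A C\*-subalgebra of a type I algebra with this property is the whole algebra [Di, §11.1]. Hence (3) is an equality.

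Finally, cover $Z_k$ by finitely many closed sets on which $H$ is trivial, and attach these one at a time. This gives an RSH decomposition whose base spaces of matrix size $r_k$ are closed subsets of $Z_k$. The dimension bound follows from (2). ∎

### The upper bound in Theorem B

We use three known results.

- A unital separable RSH algebra has radius of comparison at most half its dimension ratio [To, Theorem 5.1].
- The subalgebra $A_y$ is centrally large, hence large, in $A$ [AAF, Theorem 6.16].
- A large subalgebra of an infinite-dimensional, simple, separable, stably finite unital algebra has the same radius of comparison as that algebra [Ph, Theorem 6.8].

In particular, $\operatorname{rc}(A)=\operatorname{rc}(A_y)$.

**Lemma 3.1.** If $A_y$ is locally approximated by unital RSH subalgebras of dimension ratio at most $d'$, then $\operatorname{rc}(A_y)\le d'/2$.

*Proof.* Let $r>d'/2$, and suppose $d_\tau(a)+r<d_\tau(b)$ for all tracial states $\tau$. Let $f_\gamma$ be $0$ on $[0,\gamma/2]$, $1$ on $[\gamma,\infty)$, and linear between. Given $\gamma>0$, compactness of the trace space gives $\beta>0$ with
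$$\tau(f_\gamma(a))+r<\tau(f_\beta(b))\quad\text{for all }\tau.$$
Choose approximating subalgebras $B_n$ with $\operatorname{dist}(c,B_n)\to0$ for all $c\in A_y$, and positive matrices $a_n\to a$, $b_n\to b$ over $B_n$. For large $n$, the same inequality holds for $a_n,b_n$ and all tracial states of $B_n$. Otherwise, extend offending traces to states of $A_y$. A cluster point is then a trace violating the inequality. So for large $n$,
$$(a-2\gamma)_+\precsim(a_n-\gamma)_+\precsim(b_n-\beta/2)_+\precsim b.$$
Since $\gamma$ is arbitrary, $a\precsim b$. ∎

Theorem A(1) now gives $\operatorname{rc}(A)\le d/2$. Theorem A(2) will follow from Lemma 3.1 and the reverse inequality, proved in Section 6.

## 4. Stable rank

### The upper bound

Put $k=\lceil d/2\rceil+1$, so that $2(k-1)\ge d$. Elements of $A^k$ are columns, and $\iota=(1,0,\dots,0)^{\mathsf T}$. A column is left invertible exactly when it is injective in every irreducible representation. For $e\in A$, define the open set
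$$\mathcal G_e=\{c\in A^k:c^*c+e^*e\text{ is invertible}\}.$$

**Lemma 4.1.** Let $B$ be as in Section 3, and let $e\in B$ and $m\in M_k(B)$. Suppose that
$$\dim Z_j+1<2\big(\operatorname{rank}\rho_w(m)-\dim\ker\rho_w(e)+1\big)$$
for all $j$ and all $w\in Z_j\setminus Z_j^0$. Then $\{c\in B^k:mc\in\mathcal G_e\}$ is dense in $B^k$, and $\mathcal G_e\cap B^k$ is path connected.

*Proof.* Each such $w$ has a compact neighbourhood $C\subset Z_j\setminus Z_j^0$ with the following two subbundles:

- a subbundle $E\subset H$ of rank $\dim\ker\rho_w(e)$ containing the kernel of $e$ at every point of $C$;
- a subbundle $E'\subset H^k$ of rank $\operatorname{rank}\rho_w(m)$ such that $\operatorname{pr}_{E'}m$ is surjective at every point of $C$.

Indeed, take spectral subbundles of $e^*e$ and $mm^*$. By (3), restriction of $B$ to $C$ is surjective. Hence
$$C([0,1],B^k)\to\Gamma(C\times[0,1],\operatorname{Hom}(E,E')),\qquad c\mapsto\operatorname{pr}_{E'}mc|_E,$$
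is a bounded linear surjection, and so is open. By Lemma 2.3, the paths whose image is everywhere injective form an open dense set.

Countably many sets $C$ account for all irreducible representations. By Baire's theorem, the paths with $mc_t\in\mathcal G_e$ for all $t$ are dense. This gives the first assertion.

The hypothesis also holds for $m=1$. Approximate the segment between two points of the open set $\mathcal G_e\cap B^k$ by a path in that set, and join the endpoints by short segments. This gives the second assertion. ∎

Let $a\in A^k$ not be left invertible, and let $\gamma>0$. We show that its distance to the left invertible columns is at most $5\gamma$.

**Step 1: zero divisors.** The element $a^*a$ is not invertible. By stable finiteness, neither is $aa^*$. Fix $x\in X$. There are unit vectors on which $\pi_x(a)$ and $\pi_x(a)^*$, respectively, have norm less than $\gamma$. By Kadison transitivity, we may multiply $a$ on both sides by unitaries to arrange
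$$\|\pi_x(a)\Omega\|<\gamma,\qquad\|\pi_x(a_1)^*\Omega\|<\gamma.$$
By (F2), there is $f\in C(X,[0,1])$, equal to $1$ on a nonempty open set $V$, with $\|af\|<\gamma$ and $\|fa_1\|<\gamma$. Approximate $a$ by a column of finite bandwidth, and multiply that column by $\operatorname{diag}(1-f,1,\dots,1)$ on the left and $1-f$ on the right. After a total change of less than $3\gamma$, we may assume that $a$ has bandwidth at most $R$ and
$$a\varphi=0,\qquad\varphi a_1=0\qquad(\varphi\in C_0(V)). \tag{4}$$

Choose $e_0\in C(X,[0,1])$ with compact support in $V$ and equal to $1$ on a nonempty open set. By minimality, there is $\beta>0$ such that every sufficiently long orbit segment spends a proportion at least $2\beta$ of its time in $\{e_0=1\}$.

Choose a nonempty open $V'\subset V$ in which sufficiently long segments spend a proportion at most $\beta$. Take $m_0\in C(X,[0,1])$ equal to $1$ off $V'$ and to $0$ on a nonempty open set $V''$.

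**Step 2: breaking the orbit.** For $|j|\le R$, choose disjoint small neighbourhoods $N_j$ of $\alpha^jy$ and integers $n_j>0$. By minimality, we can arrange that the sets $\alpha^{n_j}N_j$ are disjoint subsets of $V''$ and that $L_{n_j}$ is trivial on $N_j$.

Choose $h_j\in C(X,[0,1])$ supported in $N_j$ with $h_j(\alpha^jy)=1$, and sections $z_j\in\Gamma(L_{n_j})\subset A$ with $|z_j|=h_j$. Put $h=\sum h_j$ and $z=\sum z_j$. Then $z^*z=h^2$, and $\varphi z=0$ whenever $\varphi\in C(X)$ vanishes on $V''$. By (F1), $a(1-h)\in A_y^k$.

Apply Theorem A(1) to $e_0$, $m_0$ and the entries of $a(1-h)$. Take $\varepsilon<\min(\gamma/k,\beta,1/4)$, and take $Y$ so small that its return times are long enough for the frequency estimates in Step 1. Functional calculus gives positive contractions $e,m_1\in B\cap C(X)$ that agree with $e_0,m_0$, respectively, wherever those functions equal $0$ or $1$.

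Put $m=\operatorname{diag}(m_1,1,\dots,1)$. Then $ma=a$ and $m_1z=0$. In an irreducible representation of $B$ of dimension $n$, we have $\operatorname{rank}m\ge(k-\beta)n$ and $\dim\ker e\le(1-2\beta)n$. Since
$$2(k-1+\beta)n+2>(d+\varepsilon)n+1,$$
Lemma 4.1 applies. It gives $b\in mB^k$, joined to $\iota$ in $\mathcal G_e$, with $\|b-a(1-h)\|<\gamma$.

**Step 3: restoring the cut.** For $t\in[0,1]$, put $b_t=b+tah+\gamma\iota z$. Since $z^*m_1=0$,
$$b_t^*b_t=(b+tah)^*(b+tah)+\gamma^2h^2.$$
A vector killed by $b_t$ and $e$ is therefore killed by $h$, $b$ and $e$, so it is zero. Thus $b_t\in\mathcal G_e$. The same orthogonality shows that the segment from $b$ to $b_0$ lies in $\mathcal G_e$. Hence $b_1$ is joined to $\iota$ in $\mathcal G_e$, and $\|b_1-a\|<2\gamma$.

Choose $q\in C(X,[0,1])$ equal to $0$ on $\operatorname{supp}e_0$ and to $1$ off $V$. Then $eq=0$, and $aq=a$ by (4). For $c\in\mathcal G_e$, write $lc+l'e=1$ with $l$ a row. Then $lcq=q$, so
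$$\big(1+(c'-c)l\big)cq=c'q.$$
It follows that the orbit $GL_k(A)cq$ is locally constant as a function of $c\in\mathcal G_e$. Therefore $b_1q=v\iota q$ for some $v\in GL_k(A)$. This is the limit, as $t\downarrow0$, of the left invertible columns $v\iota(q+t)$. Since $\|b_1q-a\|<2\gamma$, we conclude that $\operatorname{sr}(A)\le k$. ∎

### Sharpness

For $d=0$, any system of mean dimension zero gives equality. Fix $0<d<\infty$. Choose an integer $h\ge1$ so large that
$$\kappa:=(\lceil d/2\rceil-1)h+1<dh/2.$$
For large $N$, the number $\theta=dh/(2(N+\kappa))$ satisfies $0<\theta<1$ and $N\theta\ge\kappa$. Let $\mathbb B$ be the closed unit ball of $\mathbb C^\kappa$, and put $\mathsf Q=\mathbb B\times\mathbb{CP}^N$.

**The subshift.** We construct decreasing sets $T_l\subset\mathsf Q^{\mathbb Z}$. Each $T_l$ consists of all sequences with prescribed $p_l$-periodic values outside a $p_l$-periodic set $F_l$ of free positions. The density $\theta_l$ of $F_l$ will exceed $\theta$, and we will have
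$$|F_l\cap[0,n)|\ge\theta n,\qquad|F_l\cap[-n,0)|\ge\theta n\qquad(n\ge1). \tag{5}$$

Start with $F_0=\mathbb Z$ and $p_0=1$. Given stage $l$, choose large positive integers $a,b$ with
$$\tfrac12(\theta_l/\theta-1)\le b/a\le\theta_l/\theta-1,$$
and put $p_{l+1}=(2a+b)p_l$. In each new period, leave the first $a$ and last $a$ blocks of length $p_l$ unchanged. Prescribe all remaining values in the middle $b$ blocks. With $b$ large enough, we can do this so that consecutive pairs of middle blocks include a $2^{-l}$-dense subset of $T_l|_{[0,2p_l)}$, in the supremum metric.

The inequality $a\theta_l\ge(a+b)\theta$ preserves (5). Also $\theta_{l+1}=\theta_l/(1+b/2a)>\theta$. The lower bound on $b/a$ forces $\theta_l\downarrow\theta$.

Let $\sigma$ be the shift and put $X_0=\bigcap_l\bigcup_j\sigma^jT_l$. Every word of length $p_l$ in one point of $X_0$ occurs within $2^{-l}$ in every other point. Hence $X_0$ is minimal. It contains $\bigcap_lT_l\cong\mathsf Q^F$, where $F=\bigcap_lF_l$. The set $F$ satisfies (5), so $0\in F$.

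The projection of $X_0$ to $n$ consecutive coordinates has dimension at most $(\theta_ln+p_l)\dim\mathsf Q$. Hence $\operatorname{mdim}(X_0)\le\theta\dim\mathsf Q$. Conversely, let each coordinate in $F\cap[0,n)$ range over a fixed cube of full dimension in $\mathsf Q$. Lebesgue's covering lemma gives the reverse inequality, as in [LW, §3]. Thus $\operatorname{mdim}(X_0)=dh$.

**The obstruction.** Let $\mathscr V_0$ be the hyperplane bundle pulled back from the $\mathbb{CP}^N$-coordinate at position zero, and let $A_0$ be the associated algebra. Let $z\in C(X_0)^\kappa$ be the $\mathbb B$-coordinate at position zero.

Suppose $\operatorname{sr}(A_0)\le\kappa$. Then there is a left invertible column $c$, of some finite bandwidth $R$, with $\|c-z\|<1$. Freeze all free coordinates except $z$ and the projective coordinates in $F\cap[-R,R)$. This gives a subset
$$\mathbb B\times\Pi\subset X_0,\qquad \Pi=(\mathbb{CP}^N)^{F\cap[-R,R)}.$$
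On it, $x\mapsto\pi_x(c)\Omega$ is a nowhere zero section of
$$\mathbb C^\kappa\oplus E,\qquad E=\bigoplus_{0<|j|\le R}L_j^{\oplus\kappa},$$
and $E$ is pulled back from $\Pi$. On $\partial\mathbb B\times\Pi$, the straight-line homotopy from this section to $(z,0)$ has no zeros. So the relative Euler class of $(z,0)$ vanishes. This class is the product of a generator of $H^{2\kappa}(\mathbb B,\partial\mathbb B)$ with $e(E)$. Hence $e(E)=0$.

Let $x_i$ be the hyperplane class at position $i\in F$, and put $x_i=0$ for $i\notin F$. Then
$$e(E)=\pm\prod_{j=1}^R(x_0+\dots+x_{j-1})^\kappa\prod_{j=1}^R(x_{-1}+\dots+x_{-j})^\kappa.$$
The only relations among the $x_i$ with $i\in F$ are $x_i^{N+1}=0$. By (5), $N|F\cap[0,j)|\ge\kappa j$, and similarly on the negative side. We can therefore choose a variable from each factor, in order, using no variable more than $N$ times. All coefficients have the same sign, so $e(E)\ne0$. This contradiction gives $\operatorname{sr}(A_0)\ge\kappa+1$.

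**Rescaling.** On $X=X_0\times\{0,\dots,h-1\}$, put $\alpha(x,i)=(x,i+1)$ for $i<h-1$, and $\alpha(x,h-1)=(\sigma x,0)$. This system is minimal. It has mean dimension $d$, because $\alpha^h$ is a disjoint union of copies of $\sigma$.

Let $\mathscr V$ be $\mathscr V_0$ on the last level and trivial on the others. The unit sections on the other levels generate matrix units, and the corner at level zero is $A_0$. So $A\cong M_h(A_0)$. Rieffel's formula [Ri, Theorem 6.1] gives
$$\operatorname{sr}(A)=\left\lceil\frac{\operatorname{sr}(A_0)-1}{h}\right\rceil+1\ge\lceil\kappa/h\rceil+1=\lceil d/2\rceil+1.$$
This completes the proof of Theorem C. ∎

## 5. A transfer theorem for covers

In this section, $X$ is any nonempty compact metric space.

**Theorem 5.1.** Let $M$ be a closed connected complex manifold. Let $\mathcal N$ be a complex bundle of rank $\dim_{\mathbb C}M$ over $X\times M$, with Euler number $\pm1$ on each $\{x\}\times M$. Let $Z$ be the zero set of a section of $\mathcal N$, and let $\operatorname{pr}:Z\to X$ be the projection. For every finite open cover $\mathcal U$ of $X$,
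$$\inf_N\frac{\mathcal D(\mathcal U^{\times N})}N\le\mathcal D(\operatorname{pr}^{-1}\mathcal U).$$

We write $\mathbb S$ for the sphere spectrum and $\otimes$ for the smash product. Let $I$ be the fibre of $\mathbb S\to MU$. A class in $\pi_jT$ has *filtration at least $s$* if it lifts to $\pi_j(I^{\otimes s}\otimes T)$.

A map that is zero on $MU_*$ raises filtration by at least one. Indeed, $MU\otimes I^{\otimes s}$ is a free $MU$-module, so the map is still zero on $MU_*$ after smashing with $I^{\otimes s}$.

We need the Hopkins–Smith vanishing curve in a uniform form, and recall how it follows from published results.

**Lemma 5.2.** For each $\varepsilon>0$ there is $c_\varepsilon$ such that, for every connective spectrum $T$, every class in $\pi_jT$ of filtration at least $\varepsilon j+c_\varepsilon$ is zero.

*Proof.* It suffices to work at each prime $p$, with a constant independent of $p$. Using the unital map $MU\to BP$, we may replace $I$ by the fibre of $\mathbb S_{(p)}\to BP$. This fibre is $(2p-3)$-connective, so the constant $1$ works whenever $2p-3\ge1/\varepsilon$.

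Fix one of the finitely many remaining primes. By [DHS, §4], there are a constant $c$ and a nonzero finite $p$-local spectrum $V$ with torsion-free homology such that
$$\operatorname{Ext}^{s,t}_{BP_*BP}(BP_*,BP_*V\otimes_{BP_*}C)=0\qquad\text{for }s>\varepsilon(t-s)+c,$$
for all comodules $C$ concentrated in nonnegative degrees.

Call a finite $p$-local spectrum $W$ *good* if there are constants $a,c'$ such that
$$\pi_j(I^{\otimes(s+a)}\otimes W\otimes T)\to\pi_j(I^{\otimes s}\otimes W\otimes T)$$
is zero for all connective $T$ and all $s\ge\max(0,\varepsilon j+c')$.

The spectrum $V$ is good with $a=1$. Above the vanishing line, an element in the image lifts arbitrarily far up the Adams tower, and the connectivity of that tower tends to infinity. Good spectra form a thick subcategory, as in [HPS]: shifts and retracts are immediate, and in a cofibre sequence the constants $a$ add.

Since $V$ has nonzero rational homology, it generates all finite $p$-local spectra as a thick subcategory [HS, Theorem 7]. Hence $\mathbb S_{(p)}$ is good, which proves the lemma. ∎

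### Proof of Theorem 5.1

Put $r=\mathcal D(\operatorname{pr}^{-1}\mathcal U)$. The Euler number hypothesis implies that $\operatorname{pr}$ is onto.

**Step 1: reduction to a finite complex.** Write $\mathcal U=\{U_v\}$. Choose a finite closed cover $\{C_i\}$ of $Z$, of order at most $r$, with $\operatorname{pr}(C_i)\subset U_{v(i)}$. The compact sets $K_v=\bigcup_{v(i)=v}\operatorname{pr}(C_i)$ cover $X$.

Embed $X$ in the Hilbert cube. Choose $\gamma>0$ such that points of $X$ within $2\gamma$ of $K_v$ lie in $U_v$. Let $U_v'$ be the open $\gamma$-neighbourhood of $K_v$ in the cube. Enlarge the $C_i$ to open sets $C_i'\subset U'_{v(i)}\times M$, still of order at most $r$.

The bundle and section extend over $G\times M$ for some neighbourhood $G$ of $X$. Shrink $G$ so that the Euler numbers remain $\pm1$ and all zeros lie in $\bigcup C_i'$. There are a finite polyhedron $X'\subset G$ and a map $X\to X'$ moving points by less than $\gamma$. The pullback of $\{U_v'\}$ under this map refines $\mathcal U$. It therefore suffices to bound the left side by $r$ for $X'$ and $\{U_v'\cap X'\}$.

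Triangulate $X'$ finely and shrink these open sets slightly so that their complements are subcomplexes. By taking a closed shrinking of the cover of the zero set first, we retain the bound $r$ on its pullback.

We may thus assume that $X$ is a finite complex, that $\mathcal U=\mathcal U_f$ for some $f:X\to\Delta$ whose face preimages are subcomplexes, and that $\mathcal D(\operatorname{pr}^{-1}\mathcal U)\le r$. Put $m=\dim\Delta$. We may assume $r<m$, since otherwise there is nothing to prove.

**Step 2: a stable version of Lemma 2.1.** Call a map $f$ from a finite CW complex $X$ to a product of simplices $P$ *tame* if each $X_\sigma=f^{-1}(\sigma)$ is a subcomplex. The diagram $\sigma\mapsto X_\sigma$, over the poset of nonempty faces, is then a finite projectively cofibrant diagram. It has one free cell for each cell of $X$, placed at the smallest face containing that cell's image.

A modification of $f$ into $P^{(i)}$ is exactly a map of diagrams $X_\sigma\to\sigma^{(i)}$. Define the mapping spectrum of diagrams
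$$\mathsf F(f)_i=\operatorname{map}\big((\Sigma^\infty_+X_\sigma)_\sigma,(\Sigma^\infty_+\sigma^{(i)})_\sigma\big).$$
These finite spectra form an increasing filtered spectrum. For $i\ge\dim P$, all the $\sigma^{(i)}$ are contractible, so $\mathsf F(f)_i=\operatorname{map}(\Sigma^\infty_+X,\mathbb S)$. Let $w(f)$ be the least $i$ such that the unit $1$ of this last spectrum lifts to $\pi_0\mathsf F(f)_i$.

The inclusions $\sigma^{(i)}\times\tau^{(j)}\subset(\sigma\times\tau)^{(i+j)}$ give pairings of filtered spectra that preserve the units. In particular,
$$w(f\times f')\le w(f)+w(f'). \tag{6}$$

We also have, for $i\ge2$,
$$w(f)\le i\ \text{ and }\ \dim X\le2i-1\quad\Longrightarrow\quad\mathcal D(\mathcal U_f)\le i. \tag{7}$$
To see this, note that a lift of $1$ gives a derived map from $(X_\sigma)$ to the diagram
$$\Theta_\sigma=\operatorname{hofib}_1\big(\Omega^\infty\Sigma^\infty_+\sigma^{(i)}\to\Omega^\infty\mathbb S\big).$$
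After a base point is chosen, the natural map $\sigma^{(i)}\to\Theta_\sigma$ is the stabilization map. Since $\sigma^{(i)}$ is $(i-1)$-connected, this map is $(2i-1)$-connected by the Freudenthal theorem. Lifting over the free cells gives a map of diagrams $X_\sigma\to\sigma^{(i)}$. Lemma 2.1 now proves (7).

**Step 3: the unit lifts to $\pi_0(MU\otimes\mathsf F(f)_r)$.** The bound $r$ for the pulled-back cover persists on a compact neighbourhood $Z'$ of $Z$ in $X\times M$. Lemma 2.1 gives a modification $h:Z'\to\Delta^{(r)}$ of $(x,z)\mapsto f(x)$. Rescale the given section $\varsigma$ so that $\|\varsigma\|\ge1$ off the interior of $Z'$.

Embed $M$ in $\mathbb R^{2a}$, with $a$ large, so that its normal bundle $\nu$ has a complex structure stably inverse to $TM$. The bundle $\nu\oplus\mathcal N$ has complex rank $a$. Let $\operatorname{Th}$ be its Thom map to $MU(a)$, which sends vectors of norm at least one to the base point. The Pontryagin–Thom collapse, followed by
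$$(x,z,v)\longmapsto h(x,z)\wedge\operatorname{Th}(v,\varsigma(x,z))\qquad(v\in\nu_z),$$
defines a continuous map
$$X_+\wedge S^{2a}\to\Delta^{(r)}_+\wedge MU(a).$$
Over $X_\sigma$, it takes values in $\sigma^{(r)}_+\wedge MU(a)$. As the source diagram is finite, we obtain a class in $\pi_0(MU\otimes\mathsf F(f)_r)$.

The image of this class in $MU^0(X)$ restricts at each point to the Euler number, up to sign. It is therefore a unit, since $X$ is a finite complex. The image of $\pi_0(MU\otimes\mathsf F(f)_r)$ is an ideal of $MU^0(X)$, by means of the diagonal maps $X_\sigma\to X_\sigma\times X$. Hence the image contains $1$.

**Step 4: $w(f^{\times N})\le Nr+o(N)$.** Form the homotopy pullback along the unit,
$$G=\mathbb S\times_{\mathsf F(f)_m}\mathsf F(f)_r.$$
Define a filtered spectrum $\mathsf G$ that is $0$ in degrees below $r$, is $G$ in degrees $r\le i<m$, and is $\mathbb S$ from degree $m$ onwards. It maps to $\mathsf F(f)$. Using Day convolution, we get maps
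$$\mathsf G^{\otimes N}\to\mathsf F(f^{\times N})$$
that induce the unit on colimits. Put
$$C_{N,i}=\operatorname{cofib}\big((\mathsf G^{\otimes N})_i\to\mathbb S\big).$$
If the canonical class in $\pi_0C_{N,i}$ vanishes, then $w(f^{\times N})\le i$. The spectrum $G$ is $(-c)$-connective for some integer $c\ge0$, so every $C_{N,i}$ is $(-cN)$-connective.

Let $MU\langle r\rangle$ be the filtered module that is zero below $r$ and constantly $MU$ from $r$ onwards. By Step 3, the map $MU\otimes G\to MU$ has a section. Thus
$$MU\otimes\mathsf G\simeq MU\langle r\rangle\oplus J$$
as filtered $MU$-modules, where $J_i=0$ unless $r\le i<m$.

The transition map $J_\bullet\to J_{\bullet+m-r}$ is null as a map of filtered modules. Indeed, its source is zero below degree $r$ and its target is zero from degree $r$ onwards. The corresponding transition map is then null on any tensor product having $J$ as a factor. Consequently
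$$MU\otimes\mathsf G^{\otimes N}\simeq MU\langle Nr\rangle\oplus J^{(N)},$$
where transitions of length $m-r$ are null on $J^{(N)}$.

For $i\ge Nr$, we have $MU_*C_{N,i}\cong\pi_{*-1}J^{(N)}_i$, naturally in $i$. So $C_{N,i}\to C_{N,i+m-r}$ is zero on $MU_*$. The canonical class in $\pi_0C_{N,Nr+s(m-r)}$ therefore has filtration at least $s$. By Lemma 5.2, it vanishes once $s\ge\varepsilon cN+c_\varepsilon$. Since $\varepsilon$ is arbitrary, the claim follows.

**Step 5: removing the stabilization.** Fix $N$, and put $\tilde f=f^{\times N}$ and $i=w(\tilde f)$. Let $q_0=\max(N\dim X+2,Nm)$. We prove by induction that
$$\mathcal D(\mathcal U^{\times Nj})\le q_0+(j-1)i. \tag{8}$$
This is clear for $j=1$.

Suppose it holds for $j$, and let $q$ be its right side. Then $\tilde f^{\times j}$ has a modification $f'$ into the $q$-skeleton $K$ of $\Delta^{\times Nj}$. The inclusion $\kappa:K\to\Delta^{\times Nj}$ is tame, and $w(\kappa)\le q$. By (6), $w(\tilde f\times\kappa)\le i+q$. Moreover,
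$$\dim(X^{\times N}\times K)\le N\dim X+q\le2(i+q)-1.$$
By (7), $\tilde f\times\kappa$ has a modification into the $(i+q)$-skeleton. Composing it with $\mathrm{id}\times f'$ proves (8) for $j+1$.

Divide (8) by $Nj$ and let $j\to\infty$. Then let $N\to\infty$ and apply Step 4. This proves the theorem. ∎

## 6. The lower bound for the radius of comparison

We return to the dynamical setting. Suppose that $A$ has $r$-comparison, where $0<2r<d$. We will contradict Theorem 5.1.

### Step 1: a cover concentrated on a small set

Choose $0<\varepsilon<1$ and a finite open cover $\mathcal U_0$ such that $\operatorname{mdim}(\mathcal U_0)>2r+6\varepsilon$ and $p$ oscillates by less than $1/4$ on each member.

Choose a nonempty open set $U$ with $\mu(U)<\varepsilon$ for all invariant probability measures $\mu$. Take a closed set $C\subset U$ with nonempty interior, and an integer $\ell$ such that every orbit segment of length $\ell$ meets $C$. Put
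$$\mathcal U=\{X\setminus C\}\cup\Big\{U\cap V:V\in\bigvee_{i=0}^{\ell-1}\alpha^i\mathcal U_0\Big\}.$$
This cover has the following property:
$$\text{if }W\in\mathcal U^n\text{ and }0\le j\le n-\ell,\text{ then }\alpha^jW\text{ lies in a member of }\mathcal U_0. \tag{9}$$
Indeed, a point of $W$ visits $C$ at some time in $[j,j+\ell)$. At that time, the member of $\mathcal U$ defining $W$ cannot be $X\setminus C$.

It follows that $D:=\operatorname{mdim}(\mathcal U)>2r+6\varepsilon$. Let $\Delta$ be the simplex indexed by $\mathcal U$ and put $m=\dim\Delta$, so $D\le m$. Choose $\eta>0$ with
$$\eta(1+m+m/\varepsilon)<1/\ell. \tag{10}$$
Take $g$ and $n_0$ from Lemma 2.4, so that
$$S_n(\delta\circ g)\le(D+\eta)n\qquad(n\ge n_0). \tag{11}$$
For $x\notin U$, the point $g(x)$ is a vertex. Pulling back along $x\mapsto(x,\alpha^nx,\dots,\alpha^{(N-1)n}x)$ shows that
$$\mathcal D\big((\mathcal U_{g_n})^{\times N}\big)\ge\mathcal D(\mathcal U^{nN})\ge DnN. \tag{12}$$

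### Step 2: a positive element

For each face $\sigma$ of $\Delta$, put $q_\sigma=\max(0,\lfloor(\dim\sigma-1)/2\rfloor)$. Embed
$$W_\sigma=(\mathbb{CP}^1)^{\times q_\sigma}$$
in the relative interior of $\sigma$. This is possible because $S^2\times\mathbb R$ embeds in $\mathbb R^3$, so by induction $(S^2)^{\times q}\times\mathbb R$ embeds in $\mathbb R^{2q+1}$.

Let $H_\sigma\subset W_\sigma\times\mathbb C^m$ be the sum of the tautological line bundles of the factors, and let $p_\sigma$ be its projection. Choose a continuous $b_0:\Delta\to(M_m)_+$ that equals $p_\sigma$ on each $W_\sigma$ and is invertible elsewhere. For example, extend the $p_\sigma$ positively and add the distance to $\bigcup W_\sigma$. Then
$$\operatorname{rank}b_0(g(x))\ge\tfrac12\delta(g(x))-1_U(x). \tag{13}$$

Put $\mathbf W=\prod_\sigma W_\sigma$. Each $w\in\mathbf W$ determines a derived subdivision of $\Delta$ with vertices $w_\sigma$. Let $\Phi_w$ be the simplicial homeomorphism onto the barycentric subdivision that sends $w_\sigma$ to the barycentre of $\sigma$. It preserves carriers and depends continuously on $w$.

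For $z\in\Delta$, let $\nu(z)$ be the number of maximal coordinates of $z$, minus one. This function is upper semicontinuous. It satisfies $\nu(z)\le\delta(z)$, with equality only at barycentres of faces. Consequently,
$$0\ne v\in\operatorname{ran}b_0(z),\quad p_\sigma(w_\sigma)v=0\ \text{for all }\sigma\quad\Longrightarrow\quad\nu(\Phi_wz)\le\delta(z)-1. \tag{14}$$
Indeed, otherwise $z=w_\sigma$ for some $\sigma$, and then $v=p_\sigma(w_\sigma)v=0$.

The function $\bar\nu(x)=\max_w\nu(\Phi_wg(x))$ is upper semicontinuous and at most $\delta(g(x))$. Hence
$$O=\{x:S_{n_0}\bar\nu(x)<(D-\varepsilon)n_0\}$$
is open. Choose $c_1,c_2\in C(X)_+$ that are nonzero exactly on $X\setminus C$ and on $O$, respectively. Define
$$b=(b_0\circ g)\oplus c_1\oplus c_21_m\in M_{2m+1}(C(X)).$$

For every invariant probability measure $\mu$,
$$\int\delta\circ g\,d\mu\ge\int\bar\nu\,d\mu\ge(D-\varepsilon)(1-\mu(O))\ge D-\varepsilon-m\mu(O).$$
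If $\mu$ is the restriction of a tracial state $\tau$, then (13) gives
$$d_\tau(b)\ge\tfrac12\big(D-\varepsilon-m\mu(O)\big)-\varepsilon+(1-\varepsilon)+m\mu(O)>1+r.$$
Thus $1\precsim b$. There is therefore a column $a\in A^{2m+1}$, of some finite bandwidth $R$, such that $a^*ba$ is invertible.

For large $n$, put
$$\mathcal A=\bigoplus_{j=R}^{n-\ell-R}L_j,\qquad\mathcal B=\bigoplus_{j=0}^{n-\ell}\mathbb C^{2m+1}\otimes L_j,\qquad k=\operatorname{rank}\mathcal A=n-O(1).$$
The operators $\pi_x(ba)$ define an injective bundle map $\phi:\mathcal A\to\mathcal B$. Its component at time $j$ takes values in $\operatorname{ran}b(\alpha^jx)\otimes L_{j,x}$. Let $\phi_j$ denote the first $m$ coordinates of this component, and put $\phi_j=0$ for $n-\ell<j<n$.

### Step 3: controlling the twist

Consider the closed set
$$X_*=\{x:S_n\bar\nu(x)\ge Dn\}.$$

**Claim.** For large $n$, there is a bundle map $\Lambda:\mathcal B\to X\times\mathbb C^{k-1}$ with the following property. If $x\in X_*$ and $0\ne v\in\mathcal A_x$ satisfies $\Lambda\phi(v)=0$, then $\phi_j(v)\ne0$ for more than $\eta n$ indices $j$.

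*Proof.* For $x\in X_*$,
$$\sum_{j=0}^{n-1}S_{n_0}\bar\nu(\alpha^jx)\ge n_0(Dn-mn_0).$$
Every summand is at most $(D+\eta)n_0$, and those with $\alpha^jx\in O$ are less than $(D-\varepsilon)n_0$. So at most $(\eta n+mn_0)/\varepsilon$ of these times lie in $O$. Also, at most $n-\lfloor n/\ell\rfloor$ of them lie outside $C$.

Regard $\mathcal B$ as a sum of coordinate line bundles. If at most $\eta n$ of the $\phi_j(v)$ are nonzero, then $\phi(v)$ has at most
$$t=\Big\lfloor m\eta n+n-\lfloor n/\ell\rfloor+m(\eta n+mn_0)/\varepsilon\Big\rfloor$$
nonzero coordinates. By (10), $k-t>\eta n$ for large $n$. It suffices to make $\Lambda$ injective, over $X_*$, on every coordinate subbundle of rank $t$.

For $x\in X_*$, the carrier of $g_n(x)$ has dimension in $[Dn,(D+\eta)n]$. In the barycentric subdivision of $\Delta^{\times n}$, take the open stars of the barycentres of faces with dimensions in this interval. Their preimages cover $X_*$. Stars of distinct faces of the same dimension are disjoint, so the nerve of this cover has dimension at most $\eta n$.

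Each member of this cover lies in a member of $\mathcal U^n$. By (9) and Lemma 2.2, the bundles $(\alpha^j)^*\mathscr V|_{X_*}$, for $0\le j\le n-\ell$, are all pulled back along one map to the nerve. The same therefore holds for all coordinate line bundles of $\mathcal B|_{X_*}$.

On the nerve, Lemma 2.3 applies to each coordinate subbundle of rank $t$, because
$$\eta n<2(k-t)=2\big((k-1)-t+1\big).$$
Intersecting finitely many open dense sets gives one map to $\mathbb C^{k-1}$ that is injective on all these subbundles. Pull it back to $X_*$ and extend it over $X$ by the Tietze theorem. ∎

### Step 4: the contradiction

Embed $\mathcal A$ in a trivial bundle $X\times\mathbb C^{k'}$. For $v\in\mathbb C^{k'}$, write $v=v'+v''$ with $v'\in\mathcal A_x$ and $v''\in\mathcal A_x^\perp$. Let
$$M=\mathbb{CP}^{k'-1}\times\mathbf W^{\times n},$$
and let $\lambda$ be the tautological line bundle on the first factor. Over $X\times M$, form
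$$\mathcal N=\operatorname{Hom}\Big(\lambda,\ \mathcal A^\perp\oplus\mathbb C^{k-1}\oplus\bigoplus_{j=0}^{n-1}\bigoplus_\sigma H_\sigma(w_{j,\sigma})\otimes L_j\Big).$$
Its rank is $k'-1+n\sum_\sigma q_\sigma=\dim_{\mathbb C}M$.

Let $\zeta$ be the hyperplane class of $\mathbb{CP}^{k'-1}$, and let the $u_i$ be those of the $\mathbb{CP}^1$ factors. On $\{x\}\times M$, the Euler class of $\mathcal N$ is
$$\zeta^{k'-1}\prod_i(\zeta-u_i)=\pm\zeta^{k'-1}\prod_iu_i.$$
Thus its Euler number is $\pm1$.

Let $Z$ be the zero set of the section
$$v\longmapsto\Big(v'',\ \Lambda\phi(v'),\ \big(p_\sigma(w_{j,\sigma})\phi_j(v')\big)_{j,\sigma}\Big).$$
On $Z$, put $z_j=\Phi_{w_j}(g(\alpha^jx))$. The map $(z_j)_{j<n}$ is a modification of $g_n\circ\operatorname{pr}$. We claim that
$$\sum_{j=0}^{n-1}\nu(z_j)<Dn\quad\text{on }Z. \tag{15}$$
If $x\notin X_*$, this follows from the definition of $\bar\nu$. If $x\in X_*$, take a nonzero $v\in\lambda$. Vanishing of the section gives $v\in\mathcal A_x$ and $\Lambda\phi(v)=0$. By the Claim and (14), we have $\nu(z_j)\le\delta(g(\alpha^jx))-1$ for more than $\eta n$ indices. Now (11) gives (15).

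For $0<\gamma<1/(m+1)$, replace the coordinates of each $z_j$ by
$$\big(z_{j,i}-\max_{i'}z_{j,i'}+\gamma\big)_+,$$
and normalize their sum to one. This is again a modification, since zero coordinates stay zero.

For small $\gamma$, its carrier has dimension less than $Dn$ everywhere on $Z$. Otherwise, take offending points as $\gamma\to0$, and pass to a convergent subsequence with fixed sets of surviving coordinates. Those coordinates are all maximal at the limit, contradicting (15).

Lemma 2.1 now gives $\mathcal D(\operatorname{pr}^{-1}\mathcal U_{g_n})<Dn$. This contradicts Theorem 5.1 and (12).

Hence $\operatorname{rc}(A)\ge d/2$, including when $d=\infty$. Together with Section 3, this proves Theorem B and Theorem A(2). ∎

## References

- [AAF] M. S. Adamo, D. Archey, M. Forough, M. Georgescu, J. A Jeong, K. R. Strung, M. G. Viola, *C\*-algebras associated to homeomorphisms twisted by vector bundles over finite dimensional spaces*, arXiv:2202.10311.
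- [AL] M. Alboiu, J. Lutley, *The stable rank of diagonal ASH algebras and crossed products by minimal homeomorphisms*, arXiv:2005.00148.
- [DHS] E. Devinatz, M. Hopkins, J. Smith, *Nilpotence and stable homotopy theory I*, Ann. of Math. 128 (1988), 207–241.
- [Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.
- [EN1] G. A. Elliott, Z. Niu, *The C\*-algebra of a minimal homeomorphism of zero mean dimension*, Duke Math. J. 166 (2017), 3569–3594.
- [EN2] G. A. Elliott, Z. Niu, *Mean dimension and radius of comparison*, arXiv:2610.11143.
- [FJS1] M. Forough, J. A Jeong, K. R. Strung, *Recursive subhomogeneity of orbit-breaking subalgebras of C\*-algebras associated to minimal homeomorphisms twisted by line bundles*, arXiv:2410.07424.
- [FJS2] M. Forough, J. A Jeong, K. R. Strung, *$\mathcal Z$-stability for C\*-algebras of minimal line-bundle-twisted homeomorphisms with the small boundary property*, arXiv:2511.19387.
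- [GK] J. Giol, D. Kerr, *Subshifts and perforation*, J. Reine Angew. Math. 639 (2010).
- [GLT] Y. Gutman, E. Lindenstrauss, M. Tsukamoto, *Mean dimension of $\mathbb Z^k$-actions*, Geom. Funct. Anal. 26 (2016).
- [HPS] M. Hopkins, J. Palmieri, J. Smith, *Vanishing lines in generalized Adams spectral sequences are generic*, Geom. Topol. 3 (1999), 155–165.
- [HS] M. Hopkins, J. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998), 1–49.
- [Ke] A. Kettner, *Cuntz–Pimsner algebras of partial automorphisms twisted by vector bundles II: Nuclear dimension*, arXiv:2506.16630.
- [LW] E. Lindenstrauss, B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000).
- [Ni] Z. Niu, *Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C\*-algebras*, J. Anal. Math. 146 (2022), 595–672.
- [OAI] OpenAI, *Radius of comparison equals half the mean dimension*, preprint, September 2026, and its topological companion, as cited in [EN2].
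- [Ph] N. C. Phillips, *Large subalgebras*, arXiv:1408.5546.
- [Ri] M. Rieffel, *Dimension and stable rank in the K-theory of C\*-algebras*, Proc. London Math. Soc. 46 (1983).
- [Rø] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).
- [To] A. Toms, *Comparison theory and smooth minimal C\*-dynamics*, Comm. Math. Phys. 289 (2009).
- [Vi] J. Villadsen, *On the stable rank of simple C\*-algebras*, J. Amer. Math. Soc. 12 (1999).
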